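\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bra}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}:}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Eradication of branching processes by a common control]
{Eradication of multi-type branching processes by a common control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multi-type branching processes in which every individual receives its own
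action go back to \citet{pliska}. Control by one action common to the whole
population was treated by \citet{cfo} for individuals that do not reproduce.
We solve the eradication problem for a common action and a reproducing
population with $d$ types, assuming that the probability of leaving no
offspring is bounded below. Either schedules fixed in advance eradicate
populations of any size with probability arbitrarily close to one, or large
populations grow exponentially, with overwhelming probability, under every
feedback policy. This requires neither irreducibility nor moments. For finitely
many actions with finite means, the first case occurs exactly when
$\kappa\le1$, where $\kappa$ is a min--max of spectral radii of submatrices of
products of the mean matrices. The number $\kappa$ can be computed to any
precision, and it can be strictly smaller than the lower spectral radius. When
$\kappa<1$, fewer than $2^d$ periodic phases of total length $O(\log N)$
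eradicate $N$ individuals with high probability.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set of types $E=\{1,\dots,d\}$. A population is a vector $z\in\N_0^d$,
with size $|z|=\sum_i z(i)$ and support $\supp z=\{i:z(i)>0\}$. The indicator
vector of $S\subseteq E$ is $\one_S$, and inequalities between vectors are
coordinatewise. Let $A$ be a non-empty measurable space of \emph{actions}. For
$a\in A$ and $i\in E$, let $\xi_{a,i}$ be a random vector in $\N_0^d$ whose law
is measurable in $a$. It describes the offspring of an individual of type $i$
under the action $a$.

A \emph{policy} is a process $(Z_n,a_n)_{n\ge0}$ in $\N_0^d\times A$, adapted
to a filtration $(\cF_n)$, with the following property. Given $\cF_n$, the
vector $Z_{n+1}$ is distributed as a sum of independent vectors, of which
$Z_n(i)$ are copies of $\xi_{a_n,i}$ for each $i\in E$. Thus the controller may
use the whole past, but has to treat all individuals alike. A \emph{schedule}
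is a policy whose actions are deterministic. We write $\p_z$ when $Z_0=z$, and
$\p^w_z$ when in addition the first actions are prescribed by a finite word $w$
over $A$, of length $|w|$. The controller wants the extinction time
$\tau=\inf\{n:Z_n=0\}$ to be finite. The problem is to decide when this can be
done for populations of every size, and whether it helps to observe them.

If each individual could be given its own action, different families could be
optimised separately. That is the theory of branching Markov decision processes
of \citet{pliska}, \citet{rw} and \citet{esy}. A common action couples the
families, and under feedback the branching property is lost. Common actions
were studied for populations of constant size by \citet{bertrand}. For randomly
moving individuals, \citet{cfo} proved that one can decide whether populations
of every size can be driven to a target, and \citet{gmt} determined the
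complexity of this question.

With reproduction, the known extinction criteria concern environments that do
not react to the population. \citet{ak} and \citet{kaplan} treat stationary
environments, \citet{dhkp} a prescribed sequence, and \citet{morand} the orbits
of a dynamical system. These criteria assume strictly positive mean matrices
and bounded second moments. \citet{os} allow zero entries in an ergodic
environment, provided that some product of the mean matrices is strictly
positive. In control theory the problem is usually posed for the means, which
form a positive switched linear system; see \citet{hv}. Models of multi-strike
cancer therapy \citep{gzb,patil} rely instead on the chance extinction of small
populations, which the means do not record. We know of no earlier criterion for
the general model, either for schedules or for policies.

Our standing assumption is that, for some $\delta\in(0,1)$,
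\begin{equation}\tag{mortality}\label{mort}
\p(\xi_{a,i}=0)\ge\delta,\qquad a\in A,\ i\in E.
\end{equation}
Call $S\subseteq E$ \emph{eradicable} if
\[
\sup_w\p^w_z(Z_{|w|}=0)=1\qquad\text{whenever }\supp z\subseteq S,
\]
and \emph{persistent} otherwise. This definition involves schedules only. Our
first result says that a persistent set also defeats every policy, and that it
does so at an exponential rate.

\begin{theorem}\label{dichotomy}
Assume \eqref{mort}.
\begin{enumerate}
\item If $E$ is eradicable, there is one schedule under which $\tau<\infty$
almost surely for every initial population.
\item If $S$ is persistent, there are $\lambda>1$ and $c,C>0$ such that, for
every policy, every $N\ge1$ and every $z\ge N\one_S$,
\begin{equation}\label{growth}
\p_z\big(|Z_n|\ge cN\lambda^n\text{ for all }n\ge0\big)\ge1-C{\rm e}^{-cN}.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, if feedback can eradicate every population, then so can a single
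schedule that never looks at the population. The set $A$ is arbitrary here, and
the offspring laws need not have finite means.

\begin{remark}
The theorem fails without \eqref{mort}. Take three types and two actions $a$,
$a'$. Under $a$, an individual of type $1$ or $2$ is replaced by one
individual, equally likely to be of type $1$ or $2$. The action $a'$ kills type
$1$ and turns type $2$ into type $3$. Individuals of type $3$ never change.
Start from $N\one_{\{1,2\}}$. A schedule succeeds with probability at most
$4^{-N}$. The policy that plays $a$ until all individuals have type $1$, and
then plays $a'$, succeeds almost surely.
\end{remark}

We next express the dichotomy through the mean matrices
$M_a(i,j)=\e[\xi_{a,i}(j)]$. For this we assume that
\begin{equation}\tag{mean condition}\label{mean}
\lim_{R\to\infty}\sup_{a,i}\e\big[|\xi_{a,i}|;|\xi_{a,i}|>R\big]=0,
\qquad \inf_{M_a(i,j)>0}M_a(i,j)>0 .
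\end{equation}
When $A$ is finite, this only says that the means are finite. Fix $K\ge1$ such
that, in every $M_a$, the row sums are at most $K$ and the non-zero entries are
at least $1/K$. For a word $w=a_0\cdots a_{n-1}$ and $S,V\subseteq E$, put
\[
M_w=M_{a_0}\cdots M_{a_{n-1}},\qquad M_w(S,V)=\bra{\one_S}{M_w\one_V},\qquad
S\cdot w=\{j:M_w(S,\{j\})>0\}.
\]

A \emph{phase} consists of a word $u$, then many repetitions of a non-empty
word $w$, then a word $u'$. The best rate at which a phase confines the
descendants of $S$ to a set $T$ is
\begin{equation}\label{r}
r(S,T)=\inf_{u,w,u'}\ \limsup_{m\to\infty}
M_{uw^mu'}(S,E\setminus T)^{1/(m|w|)} .
\end{equation}
The upper limit is the $|w|$-th root of the spectral radius of a principal
submatrix of $M_w$. This submatrix is indexed by the types that lie on a path,
in the graph of $M_w$, from $S\cdot u$ to the support of
$M_{u'}\one_{E\setminus T}$. Our threshold is
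\begin{equation}\label{kappa}
\kappa(S)=\min\Big\{\max_{1\le k\le J}r(S_{k-1},S_k):\ J\ge1,\ S_k\subseteq E,\
S_0=S,\ S_J=\emptyset\Big\}.
\end{equation}
Note that $\kappa(\emptyset)=0$ and $\kappa(S)\le K$. For $S\neq\emptyset$ the
sets $S_k$ can be taken distinct, so that $J<2^d$.

Formula \eqref{kappa} provides upper bounds on $\kappa$. Lower bounds come from
a dual formula. An \emph{upper family} is a non-empty collection $\cU$ of
non-empty subsets of $E$ that is closed under taking supersets. Its
\emph{blocker} is
\[
\cU^*=\{V:V\cap T\neq\emptyset\text{ for all }T\in\cU\}
=\{V:E\setminus V\notin\cU\}.
\]
We call $\cU$ \emph{stable} if $T\cdot a\in\cU$ for all $T\in\cU$ and $a\in A$.
Define
\[
G_\cU(w)=\frac1d\min_{T\in\cU,\,V\in\cU^*}M_w(T,V),\qquad
g_\cU(n)=\inf_{|w|=n}G_\cU(w),
\]
and let $\kappa_n(S)$ be the maximum of $g_\cU(n)^{1/n}$ over the stable upper
families that contain $S$. If there is no such family, put $\kappa_n(S)=0$.

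\begin{theorem}\label{duality}
Assume \eqref{mean}. Then $\kappa(S)=\lim_n\kappa_n(S)=\sup_n\kappa_n(S)$ for
every $S\subseteq E$. Moreover, for every integer $m\ge2$ and $n=m^m$,
\begin{equation}\label{rate}
\kappa_n(S)\le\kappa(S)\le(dK^4)^{(4^{d^2}+2^d)/m}\,\kappa_n(S).
\end{equation}
\end{theorem}

For finitely many rational matrices, $\kappa_n(S)$ is found by a finite
computation, so \eqref{rate} gives $\kappa(S)$ to any prescribed precision.
Combining the two theorems, we obtain the eradication criterion, critical case
included.

\begin{theorem}\label{criterion}
Assume \eqref{mort} and \eqref{mean}. A non-empty set $S$ is eradicable if and
only if $\kappa(S)\le1$. More precisely, the following hold.
\begin{enumerate}
\item Let $\kappa(S)<1$. There are $J<2^d$, words $u_k,w_k,u_k'$ and integers
$C_k$ with the following property. For $N\ge2$ and $n=\lceil\log N\rceil$, the
word
\[
\big(u_1w_1^{C_1n}u_1'\big)\cdots\big(u_Jw_J^{C_Jn}u_J'\big)
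\]
eradicates any $z$ with $\supp z\subseteq S$ and $|z|\le N$ with probability at
least $1-1/N$.
\item Let $0<\kappa(S)\le1$, and let $\alpha>0$ satisfy
$\alpha\log(1/\kappa(S))<1$. Then $\p_{N\one_S}(\tau\le\alpha\log N)\to0$ as
$N\to\infty$, uniformly over all policies.
\item Let $\kappa(S)>1$. Then \eqref{growth} holds for every
$\lambda\in(1,\kappa(S))$, with $c$ and $C$ depending on $\lambda$.
\end{enumerate}
\end{theorem}

Thus logarithmic time suffices when $\kappa(S)<1$. When $\kappa(S)=1$,
eradication is still possible but takes longer than any multiple of $\log N$.
We do not determine the order of the time in that case.

\begin{remark}
The best decay rate of the mean is the lower spectral radius
\[
\check\rho=\lim_{n\to\infty}\inf_{|w|=n}M_w(E,E)^{1/n}.
\]
By submultiplicativity, $\check\rho=r(E,\emptyset)$, so
$\kappa(E)\le\check\rho$. If all the $M_a$ are strictly positive, then
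$\kappa(S)=\check\rho$ for every $S\neq\emptyset$. To see this, apply Theorem
\ref{duality} to the family of all non-empty sets.

In general the two numbers differ. Let $d\ge2$ and $A=E$, and take independent
Poisson offspring numbers. Let $M_i$ be diagonal, with entry $1/2$ in position
$i$ and $4$ elsewhere. Taking determinants gives
$\check\rho\ge4\cdot8^{-1/d}\ge\sqrt2$, while removing the types one at a time
gives $\kappa(E)\le1/2$. Hence the mean population started from $\one_E$ grows
exponentially under every schedule, and yet one schedule eradicates every
population almost surely. For a non-empty word $w$, at most one diagonal entry
of $M_w$ is at most $1$. So no periodic schedule succeeds, and $d$ phases are
needed. All this remains true if we add an action whose mean matrix has every
entry equal to $4$. The gap between $\kappa$ and $\check\rho$ is akin to that
between the branching number and the growth rate of a tree \citep{lyons}.
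\end{remark}

A mild condition on the joint offspring law extends the criterion to each
individual initial state, however small, and yields an almost sure lower bound
on the growth rate. The condition holds, for instance, if the numbers of
children of different types are independent.

\begin{theorem}\label{almostsure}
Assume \eqref{mort}. Suppose that $A$ is finite, that the means are finite, and
that $\p(\xi_{a,i}\ge\e[\xi_{a,i}])>0$ for all $a$ and $i$.
\begin{enumerate}
\item If $\kappa(\supp z)\le1$, some policy has $\p_z(\tau<\infty)=1$. If
$\kappa(\supp z)>1$, then $\p_z(\tau=\infty)$ is bounded away from zero,
uniformly over all policies.
\item Put $\kappa_\infty=\limsup_n\kappa(\supp Z_n)$. Under every policy,
\[
\liminf_{n\to\infty}|Z_n|^{1/n}\ge\kappa_\infty
\qquad\text{almost surely on }\{\kappa_\infty>1\}.
\]
\end{enumerate}
\end{theorem}

Section \ref{cumulants} contains the probabilistic estimates and the proof of
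Theorem \ref{dichotomy}. Section \ref{sec duality}, which is deterministic,
proves Theorem \ref{duality}. The last two theorems are derived in Section
\ref{sec criterion}.

\section{Cumulants and persistent sets}\label{cumulants}

In this section we assume only \eqref{mort}. Put $b=\log(1/\delta)$. For
$\theta\in[0,\infty]^d$, with the convention $0\cdot\infty=0$, define
\[
v_a(\theta)(i)=-\log\e\big[{\rm e}^{-\bra{\xi_{a,i}}{\theta}}\big]\in[0,b].
\]
The map $v_a$ is increasing, is continuous on $[0,\infty)^d$ and vanishes at
$0$. For $w=a_0\cdots a_{n-1}$ let $v_w=v_{a_0}\circ\dots\circ v_{a_{n-1}}$.
Then
\begin{equation}\label{laplace}
\e^w_z\big[{\rm e}^{-\bra{Z_n}{\theta}}\big]={\rm e}^{-\bra{z}{v_w(\theta)}},
\qquad \p^w_z(Z_n=0)={\rm e}^{-\bra{z}{v_w(\infty)}},
\end{equation}
where $\infty$ stands for $(\infty,\dots,\infty)$.

Let $\Theta\subseteq[0,b]^d$ be the closure of $\{v_w(\infty):|w|\ge1\}$. This
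set is compact, and $v_a(\Theta)\subseteq\Theta$ for every $a$. By
\eqref{laplace},
\begin{equation}\label{char}
S\text{ is eradicable}\iff\text{some }\theta\in\Theta\text{ vanishes on }S.
\end{equation}
Let $\cP$ be the collection of persistent sets. If it is non-empty, it is an
upper family, and compactness gives $c_0\in(0,b]$ such that
\begin{equation}\label{gap}
\max_{i\in T}\theta(i)\ge c_0,\qquad T\in\cP,\ \theta\in\Theta .
\end{equation}
We then put $p_0=1-{\rm e}^{-c_0}$.

Given $L\in\N$ and $t,\gamma>0$, we say that an upper family $\cU$ is
\emph{$(L,t,\gamma)$-expanding} if
\begin{equation}\label{expanding}
\bra{\one_T}{v_w(t\one_V)}\ge d\gamma t,\qquad T\in\cU,\ V\in\cU^*,\ |w|=L .
\end{equation}
Values $\gamma\le1$ are allowed. The first lemma shows that persistence is
always witnessed at a finite horizon, which is what settles the critical case.
Its proof makes quantitative the classical principle that a population under a
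constant risk of extinction either dies out or explodes; compare
\citet{jagers}.

\begin{lemma}\label{expansion}
If $\cP$ is non-empty, it is $(L,t,2)$-expanding for some $L$ and $t$.
\end{lemma}

\begin{proof}
Put $t=p_0/(4d)$ and $s=t/b\in(0,1)$. Choose $L$ so large that
\[
(\delta p_0^2L)^{-s/2}\le p_0/2 .
\]
Fix $T\in\cP$, $V\in\cP^*$ and $w=a_0\cdots a_{L-1}$, and work under
$\p=\p^w_{\one_T}$. The set $E\setminus V$ is eradicable, so some
$\theta_L\in\Theta$ vanishes on it. Hence $\theta_L\le b\one_V$. Define
$\theta_k=v_{a_k}(\theta_{k+1})\in\Theta$ for $0\le k<L$. Then
\[
X_k={\rm e}^{-\bra{Z_k}{\theta_k}},\qquad 0\le k\le L,
\]
is a martingale with values in $(0,1]$. Let $\Omega_k$ be the event that
generation $k$ contains an individual whose type $i$ satisfies
$\theta_k(i)\ge c_0$.

\step{(i) The probability of $\Omega_k$}
By \eqref{gap}, the set $\{i:\theta_k(i)<c_0\}$ is not persistent. So some
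$\theta'\in\Theta$ vanishes on it, and $\bra{Z_k}{\theta'}=0$ outside
$\Omega_k$. Since $v_{a_0\cdots a_{k-1}}(\theta')\in\Theta$, formulas
\eqref{laplace} and \eqref{gap} give
\[
\p(\Omega_k^c)\le\e\big[{\rm e}^{-\bra{Z_k}{\theta'}}\big]
\le{\rm e}^{-c_0}=1-p_0 .
\]

\step{(ii) The variance on $\Omega_k$}
Let $k<L$. Given $\cF_k$, the variable $X_{k+1}$ is distributed as a product of
independent factors $Y$, one for each individual. Hence
$\e[X_{k+1}^2|\cF_k]/X_k^2$ is the product of the ratios $\e[Y^2]/\e[Y]^2$, all
of which are at least one. On $\Omega_k$, one of the factors has mean at most
$1-p_0$. It equals $1$ with probability at least $\delta$, so its variance is
at least $\delta p_0^2$. Therefore
\[
\e[X_{k+1}^2|\cF_k]\ge X_k^2\big(1+\delta p_0^2\one_{\Omega_k}\big).
\]
Summing over $k$ gives $\delta p_0^2\sum_{k<L}\e[X_k^2;\Omega_k]\le1$. So there
is $k<L$ with $\e[X_k^2;\Omega_k]\le(\delta p_0^2L)^{-1}$.

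\step{(iii) Conclusion}
We have $t\one_V\ge s\theta_L$, and $X^s$ is a supermartingale. For the index
$k$ just found, Jensen's inequality gives
\[
{\rm e}^{-\bra{\one_T}{v_w(t\one_V)}}\le\e[X_L^s]\le\e[X_k^s]
\le\p(\Omega_k^c)+\e[X_k^2;\Omega_k]^{s/2}\le1-p_0/2 .
\]
Thus $\bra{\one_T}{v_w(t\one_V)}\ge p_0/2=2dt$.
\end{proof}

Under feedback, the future actions are not known when a generation is born. We
therefore need a lower bound on $\bra{Z_1}{\theta}$ that holds for all $\theta$
at once.

\begin{lemma}\label{concentration}
For $\varepsilon\in(0,1)$ there are $c,C>0$, depending only on
$\varepsilon,\delta,d$, with the following property. Let $a\in A$,
$z\in\N_0^d$ and $y\ge0$. With $\p^a_z$-probability at least
$1-C{\rm e}^{-cy}$,
\[
\bra{Z_1}{\theta}\ge(1-\varepsilon)y\qquad\text{for all }
\theta\in[0,\infty)^d\text{ such that }\bra{z}{v_a(\theta)}\ge y .
\]
\end{lemma}

\begin{proof}
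We may assume that $y>0$. Put $\Lambda(\theta)=\bra{z}{v_a(\theta)}$. By
\eqref{laplace} and Markov's inequality,
\begin{equation}\label{chernoff}
\p^a_z\big(\bra{Z_1}{\theta}\le\Lambda(\theta)-x\big)\le{\rm e}^{-x},
\qquad x\ge0 .
\end{equation}
We also have
\begin{equation}\label{subadd}
\Lambda(x\theta)\le x\Lambda(\theta)\quad(x\ge1),\qquad
\Lambda(\theta+\theta')\le\Lambda(\theta)+\delta^{-1}\Lambda(\theta').
\end{equation}
The first inequality is Jensen's. For the second, note that with
$\xi=\xi_{a,i}$,
\[
\e\big[{\rm e}^{-\bra{\xi}{\theta}}\big]
-\e\big[{\rm e}^{-\bra{\xi}{\theta+\theta'}}\big]
\le\e\big[1-{\rm e}^{-\bra{\xi}{\theta'}}\big]\le v_a(\theta')(i),
\]
and that the logarithm is $\delta^{-1}$-Lipschitz on $[\delta,1]$.

Put $\eta=\varepsilon\delta/(4d)$, $q=1+\varepsilon/4$ and
$e_j=\one_{\{j\}}$. For $j\in E$ let
\[
t_j=\inf\{t\ge0:\Lambda(te_j)\ge\eta y\}\in(0,\infty].
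\]
If $t_j<\infty$, then $\Lambda(t_je_j)=\eta y$, and we set
\[
D_j=\{0\}\cup\{t_jq^m:m\in\N_0,\ q^m\le2/\eta\}.
\]
If $t_j=\infty$, we set $D_j=\{0\}$. The size of the grid
$D=D_1\times\dots\times D_d$ is bounded in terms of $\varepsilon,\delta,d$. By
\eqref{chernoff}, outside an event of probability at most
$d{\rm e}^{-\eta y/2}+|D|{\rm e}^{-\varepsilon y/4}$, we have
\begin{align}
t_jZ_1(j)&\ge\eta y/2&&\text{whenever }t_j<\infty,\label{good1}\\
\bra{Z_1}{\theta'}&\ge\Lambda(\theta')-\varepsilon y/4
&&\text{for all }\theta'\in D.\label{good2}
\end{align}

Suppose that these bounds hold, and let $\Lambda(\theta)\ge y$. If
$\theta(j)\ge2t_j/\eta$ for some $j$, then \eqref{good1} gives
$\bra{Z_1}{\theta}\ge y$. Otherwise, let $\theta'$ be the largest point of $D$
with $\theta'\le\theta$. Then
\[
\theta\le q\theta'+\sum_{j:\,\theta(j)<t_j}\theta(j)e_j .
\]
By \eqref{subadd},
\[
y\le q\Lambda(\theta')+d\eta y/\delta=q\Lambda(\theta')+\varepsilon y/4,
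\]
so $\Lambda(\theta')\ge(1-\varepsilon/2)y$. Now \eqref{good2} yields
$\bra{Z_1}{\theta}\ge\bra{Z_1}{\theta'}\ge(1-\varepsilon)y$.
\end{proof}

For an upper family $\cU$, define
\[
f_\cU(z)=\min_{V\in\cU^*}\bra{z}{\one_V}.
\]
If $S\in\cU$ and $z\ge N\one_S$, then $f_\cU(z)\ge N$. This concave function
takes over the role of the linear functional given by a Perron--Frobenius
eigenvector. It is an antinorm, a notion used by \citet{gp} to bound lower
spectral radii.

\begin{proposition}\label{lower}
Let $\cU$ be $(L,t,\gamma)$-expanding and let $0<\lambda<\gamma^{1/L}$. There
are $c,C>0$ such that, for every policy, every $N\ge1$ and every
$m\in\N_0\cup\{\infty\}$,
\[
\p\big(|Z_n|\ge cN\lambda^n\text{ for all }n\le m\,\big|\,\cF_0\big)
\ge1-C\sum_{0\le n<m}{\rm e}^{-cN\lambda^n}
\]
on the event $\{f_\cU(Z_0)\ge N\}$.
\end{proposition}

\begin{proof}
For $0\le k\le L$ put
\[
\Gamma_k=\{v_w(t\one_V):|w|=k,\ V\in\cU^*\},\qquad
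f_k(z)=\inf_{\theta\in\Gamma_k}\bra{z}{\theta}.
\]
Then $f_0=tf_\cU$. If $\theta\in\Gamma_L$, the set
$\{i:\theta(i)\ge\gamma t\}$ meets every $T\in\cU$ by \eqref{expanding}, so it
belongs to $\cU^*$. It follows that $f_L\ge\gamma f_0$.

Let $k(n)\in\{0,\dots,L-1\}$ be such that $L$ divides $n+k(n)$, and define
\[
Y_n=\gamma^{-k(n)/L}f_{k(n)}(Z_n).
\]
Fix $n$ and write $k=k(n+1)$. Every $\theta\in\Gamma_k$ satisfies
$v_{a_n}(\theta)\in\Gamma_{k+1}$, and therefore
\[
\bra{Z_n}{v_{a_n}(\theta)}\ge f_{k+1}(Z_n)\ge\gamma^{(k+1)/L}Y_n .
\]
The last step is an equality if $k(n)=k+1$. Otherwise $k(n)=0$ and $k+1=L$, and
it is the inequality $f_L\ge\gamma f_0$.

Apply Lemma \ref{concentration} conditionally on $\cF_n$, with
$y=\gamma^{(k+1)/L}Y_n$ and $1-\varepsilon=\lambda\gamma^{-1/L}$. Since
$y\ge\min(1,\gamma)Y_n$, we get
\[
\p(Y_{n+1}<\lambda Y_n\,|\,\cF_n)\le C{\rm e}^{-c'Y_n},
\]
with constants that depend neither on $n$ nor on the policy. On
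$\{f_\cU(Z_0)\ge N\}$ we have $Y_0\ge tN$. So the inequality
$Y_{n+1}\ge\lambda Y_n$ fails for the first time at a given $n$ with
conditional probability at most $C\exp(-c'tN\lambda^n)$. Finally, all vectors
in $\Gamma_k$ have entries at most $\max(t,b)$, so $Y_n$ is at most a constant
times $|Z_n|$. Summing over $n<m$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{dichotomy}}

Suppose that $E$ is eradicable, so that $0\in\Theta$ by \eqref{char}. We choose
non-empty words $w_1,w_2,\dots$ one after another. Given
$u=w_1\cdots w_{k-1}$, the map $v_u$ is continuous and vanishes at $0$. So we
can choose $w_k$ such that all entries of $v_u(v_{w_k}(\infty))$ are at most
$1/k$. Under the schedule $w_1w_2\cdots$, formula \eqref{laplace} gives
$\p_z(\tau<\infty)\ge{\rm e}^{-|z|/k}$ for every $k$. This proves (1).

If $S$ is persistent, Lemma \ref{expansion} allows us to apply Proposition
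\ref{lower} with $\cU=\cP$, $m=\infty$ and any $\lambda\in(1,2^{1/L})$. Since
$N\lambda^n\ge N+\lambda^n-1$, the sum over $n$ is at most a constant times
${\rm e}^{-cN}$. This proves (2).\hfill$\square$

\section{Proof of Theorem \ref{duality}}\label{sec duality}

Let $\cU$ be a stable upper family, and write $G=G_\cU$ and $g=g_\cU$. Given a
word $w'$ and $V\in\cU^*$, the set $V'=\{i:(M_{w'}\one_V)(i)\ge G(w')\}$ meets
every $T\in\cU$, so $V'\in\cU^*$. Since $M_{ww'}(T,V)\ge G(w')M_w(T,V')$, we
obtain
\begin{equation}\label{super}
G(ww')\ge G(w)G(w').
\end{equation}
Stability gives $G(a)\ge1/(dK)$ for every $a\in A$, and $G(w)\le K^{|w|}$ for
every $w$. By Fekete's lemma,
\[
\sigma(\cU):=\lim_{n\to\infty}g(n)^{1/n}=\sup_{n\ge1}g(n)^{1/n}\in(0,K].
\]

Suppose that $S\in\cU$. As $\emptyset\notin\cU$, every chain in \eqref{kappa}
has a step with $S_{k-1}\in\cU$ and $E\setminus S_k\in\cU^*$. For this step,
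\[
M_{uw^mu'}(S_{k-1},E\setminus S_k)\ge g(|u|+m|w|+|u'|),
\]
so $r(S_{k-1},S_k)\ge\sigma(\cU)$. There are finitely many families, and we
conclude that
\[
\lim_n\kappa_n(S)=\sup_n\kappa_n(S)\le\kappa(S).
\]
It therefore suffices to prove the second inequality in \eqref{rate}, and we
may assume that $\lambda:=\kappa(S)>0$.

As in the bottleneck theorem of \citet{ef}, we use a level set. From now on
\[
\cU=\{T:\kappa(T)\ge\lambda\}.
\]
The quantity $r(T,T')$ increases with $T$. Also $r(T,T')\le r(T\cdot a,T')$,
because $a$ can be put in front of the word $u$ in \eqref{r}. So $\kappa$ is
increasing and $\kappa(T)\le\kappa(T\cdot a)$. Thus $\cU$ is a stable upper
family containing $S$. Moreover,
$\kappa(T)\le\max\{r(T,T'),\kappa(T')\}$ for all $T,T'$, which implies that
\begin{equation}\label{cut}
r(T,E\setminus V)\ge\lambda,\qquad T\in\cU,\ V\in\cU^* .
\end{equation}
For a non-empty word $w$, define
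\[
\Delta(w)=|w|\log\lambda-\log G(w),
\]
and put $H=\log(dK^4)$. By \eqref{super} and $\lambda\le K$,
\begin{equation}\label{deficit}
\Delta(ww')\le\Delta(w)+\Delta(w'),\qquad\Delta(w)\le H|w| .
\end{equation}

We have to pass from \eqref{cut}, which concerns periodic words, to a bound on
$\Delta$ for all long words. This is a statement of the same kind as the
theorem of \citet{bw} on the joint spectral radius. We prove it by cutting a
word into pieces that can be repeated without changing the zero pattern. The
approach is in the spirit of the factorisation forests of \citet{simon} and
their use by \citet{cd}.

\subsection{Anchored words}

Write $w\sim w'$ if $T\cdot w=T\cdot w'$ for all $T\subseteq E$, that is, if
$M_w$ and $M_{w'}$ have the same zero entries. This equivalence respects
concatenation and has at most $2^{d^2}$ classes. For $\ell\ge1$, we call a word
$y$ \emph{$\ell$-anchored} if
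\[
y=xwx',\qquad |x|=|x'|=\ell,\qquad x\sim x'\sim y,
\]
where $w$ may be empty.

\begin{lemma}\label{anchored}
If $y$ is $\ell$-anchored, then $\Delta(y)\le H\ell$.
\end{lemma}

\begin{proof}
Fix $T\in\cU$ and $V\in\cU^*$. Put $F=T\cdot x$ and
$B=\{j:(M_{x'}\one_V)(j)>0\}$. The non-zero entries of $M_x$ and $M_{x'}$ are
at least $K^{-\ell}$, so
\begin{equation}\label{inner}
M_y(T,V)\ge K^{-2\ell}M_w(F,B).
\end{equation}
By induction, $x(wx')^k\sim x$ and $x'(wx')^k\sim x'$ for all $k\ge0$. Consider
a path of positive weight from $T$ to $V$ along the word $x(wx')^m$. Each of
the $m$ copies of $w$ is preceded by a word equivalent to $x$ and followed by a
word equivalent to $x'$. So the path enters that copy at a type in $F$ and
leaves it at a type in $B$.

Let $\widetilde M$ be the matrix $M_w$ with the entries outside $F\times B$
replaced by zero. Its row sums are at most $M_w(F,B)$. Hence
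\[
M_{x(wx')^m}(T,V)=\bra{\one_T}{M_x(\widetilde MM_{x'})^m\one_V}
\le dK^\ell\big(K^\ell M_w(F,B)\big)^m .
\]
By \eqref{r} and \eqref{cut}, this forces
$K^\ell M_w(F,B)\ge\lambda^{|y|-\ell}$. Using \eqref{inner} and
$\lambda\le K$, we get $M_y(T,V)\ge K^{-4\ell}\lambda^{|y|}$. Therefore
$\Delta(y)\le\log d+4\ell\log K\le H\ell$.
\end{proof}

\subsection{From anchored words to all words}

Let $\mathcal R(w)=\{T\cdot w:T\subseteq E\}$, and let
$h(w)\in\{1,\dots,2^d\}$ be the size of this collection. We have
$\mathcal R(uw)\subseteq\mathcal R(w)$, and $\mathcal R(wu')$ is an image of
$\mathcal R(w)$. So $h(uwu')\le h(w)$ for all words $u,w,u'$.

\begin{lemma}\label{blocks}
Let $y=x_1\cdots x_m$, where every block $x_j$ has length $\ell\ge1$. Then
\[
\Delta(y)\le H\ell\Big(4^{d^2}+\sum_{j=1}^m\big(h(x_j)-h(y)\big)\Big).
\]
\end{lemma}

\begin{proof}
Call an index $j$ \emph{good} if $h(x_j)=h(y)$, and \emph{bad} otherwise. The
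sum in the statement is at least the number of bad indices. Colour a good index
$j$ by the pair of equivalence classes of $x_j$ and $x_1\cdots x_j$. There are
at most $4^{d^2}$ colours.

We claim that $x_j\cdots x_k$ is $\ell$-anchored if $j<k$ are good indices of
the same colour. Indeed,
\[
h(y)\le h(x_1\cdots x_j)\le h(x_j)=h(y),
\]
so $\mathcal R(x_1\cdots x_j)=\mathcal R(x_j)$. Given $T$, choose $T'$ with
$T\cdot x_j=T'\cdot(x_1\cdots x_j)$. Then
\[
T\cdot(x_j\cdots x_k)=T'\cdot(x_1\cdots x_k)=T'\cdot(x_1\cdots x_j)
=T\cdot x_j .
\]
Thus $x_j\cdots x_k\sim x_j\sim x_k$, as claimed.

Now cut $y$ into pieces from left to right. If the first unused index $j$ is
bad, the next piece is $x_j$. If it is good, the next piece is $x_j\cdots x_k$,
where $k\ge j$ is the last good index of the same colour as $j$. Each colour
starts at most one piece. So the number of pieces is at most $4^{d^2}$ plus the
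number of bad indices. Every piece is a single block or is $\ell$-anchored. The
bound follows from \eqref{deficit} and Lemma \ref{anchored}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Let $|w|=n=m^m$. For $0\le k\le m$, cut $w$ into consecutive blocks of length
$m^k$, and let $h_k\in[1,2^d]$ be the average of $h$ over these blocks. For
$k<m$, apply Lemma \ref{blocks} with $\ell=m^k$ to each block of length
$m^{k+1}$. Adding the results and using \eqref{deficit}, we get
\[
\frac{\Delta(w)}{n}\le H\Big(\frac{4^{d^2}}{m}+h_k-h_{k+1}\Big).
\]
Averaging over $k=0,\dots,m-1$ gives $\Delta(w)/n\le H(4^{d^2}+2^d)/m$. Since
$w$ is arbitrary,
\[
\kappa_n(S)\ge g(n)^{1/n}\ge\kappa(S)\exp\big(-H(4^{d^2}+2^d)/m\big).
\]
This is the second inequality in \eqref{rate}.
\end{proof}

\section{Proof of Theorems \ref{criterion} and \ref{almostsure}}
\label{sec criterion}

We now assume both \eqref{mort} and \eqref{mean}. The two preceding sections
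are linked by linearising the cumulants at zero.

\begin{lemma}\label{linear}
If $0<\lambda<\kappa(S)$, there is a stable upper family $\cU$ containing $S$,
with $\sigma(\cU)>\lambda$, which is $(L,t,\gamma)$-expanding for some $L$, $t$
and $\gamma>\lambda^L$.
\end{lemma}

\begin{proof}
By Theorem \ref{duality}, we can choose a stable $\cU$ containing $S$, an
integer $L$ and $\varepsilon\in(0,1)$ such that
\[
\gamma:=(1-\varepsilon)^Lg_\cU(L)>\lambda^L .
\]
In particular, $\sigma(\cU)>\lambda$. Choose $R\ge1$ with
$\e[|\xi_{a,i}|;|\xi_{a,i}|>R]\le\varepsilon/(2K)$ for all $a,i$. Non-zero
means are at least $1/K$, so
\[
\e\big[\xi_{a,i}(j);|\xi_{a,i}|\le R\big]\ge(1-\varepsilon/2)M_a(i,j).
\]
We have $v_a(\theta)(i)\ge\e[1-{\rm e}^{-\bra{\xi_{a,i}}{\theta}}]$, and
$1-{\rm e}^{-x}\ge(1-\varepsilon/2)x$ for $0\le x\le\varepsilon$. This gives
the first inequality in
\begin{equation}\label{lin}
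(1-\varepsilon)M_a\theta\le v_a(\theta)\le M_a\theta,\qquad
\theta\in[0,\varepsilon/R]^d .
\end{equation}
The second is Jensen's inequality and holds for all $\theta\in[0,\infty)^d$.

Let $t=\varepsilon/(RK^L)$. By the second inequality,
$v_w(t\one_V)\in[0,\varepsilon/R]^d$ whenever $|w|\le L$. We may therefore
iterate the first, and find that
$v_w(t\one_V)\ge(1-\varepsilon)^LtM_w\one_V$ for $|w|=L$. This implies
\eqref{expanding}.
\end{proof}

\subsection{Large populations}

\begin{proof}[Proof of Theorem \ref{criterion}]
We prove the criterion together with (3), and then the two statements about the
extinction time.

\step{(i) The criterion}
Let $1<\lambda<\kappa(S)$. Lemma \ref{linear} and Proposition \ref{lower} give
\eqref{growth}, as in the proof of Theorem \ref{dichotomy}. This proves (3),
and shows that $S$ is persistent if $\kappa(S)>1$.

Conversely, let $S$ be persistent. The family $\cP$ is stable. Indeed, if
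$\theta\in\Theta$ vanishes on $T\cdot a$, then $v_a(\theta)\in\Theta$ vanishes
on $T$. Take $L$ and $t$ from Lemma \ref{expansion}. Since
$v_w(t\one_V)\le tM_w\one_V$, we have $g_\cP(L)\ge2$. Theorem \ref{duality}
now gives $\kappa(S)\ge2^{1/L}>1$.

\step{(ii) Eradication in logarithmic time}
Let $\kappa(S)<1$. By \eqref{r} and \eqref{kappa}, there are sets
$S=S_0,\dots,S_J=\emptyset$ with $J<2^d$, words $u_k,w_k,u_k'$, and constants
$C<\infty$ and $\varrho\in(0,1)$ such that
\[
M_{u_kw_k^mu_k'}(S_{k-1},E\setminus S_k)\le C\varrho^m,\qquad
m\ge1,\ 1\le k\le J .
\]
We choose $C_1,\dots,C_J$ in turn. Let $\ell_k$ be the time at which phase $k$
ends, with $\ell_0=0$. Then $\ell_{k-1}\le C_k'n$, where $C_k'$ depends on
$C_1,\dots,C_{k-1}$ but not on $n$. Hence
$\e_z[|Z_{\ell_{k-1}}|]\le{\rm e}^nK^{C_k'n}$. By Markov's inequality,
\[
\p_z\big(\supp Z_{\ell_{k-1}}\subseteq S_{k-1},\
\supp Z_{\ell_k}\not\subseteq S_k\big)
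\le{\rm e}^nK^{C_k'n}\,C\varrho^{C_kn}.
\]
Choose $C_k$ so large that the right-hand side is at most ${\rm e}^{-n}/J$ for
all $n\ge1$. Summing over $k$ gives
$\p_z(Z_{\ell_J}\neq0)\le{\rm e}^{-n}\le1/N$, which is (1).

\step{(iii) The lower bound on the time}
Under the assumptions of (2), choose $\lambda\in(0,\kappa(S))$ such that
$\zeta:=1-\alpha\log(1/\lambda)>0$. Put $m=\lfloor\alpha\log N\rfloor$. Then
$N\lambda^n\ge N^\zeta$ for all $n\le m$. By Lemma \ref{linear} and Proposition
\ref{lower}, every policy satisfies
\[
\p_{N\one_S}(\tau\le m)\le Cm\exp(-cN^\zeta),
\]
and the right-hand side tends to zero.
\end{proof}

\subsection{From large populations to all populations}

\begin{proof}[Proof of Theorem \ref{almostsure}]
Since $A$ is finite, there are $\beta>0$, $R\ge1$ and vectors
$x_{a,i}\in\N_0^d$ such that
\[
x_{a,i}\ge\e[\xi_{a,i}],\qquad|x_{a,i}|\le R,\qquad
\p(\xi_{a,i}=x_{a,i})\ge\beta .
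\]

\step{(i) Growth}
Let $1<\lambda<\kappa(S)$, take $\cU$ from Lemma \ref{linear}, and put
\[
\mathcal G_\lambda=\Big\{\liminf_{n\to\infty}|Z_n|^{1/n}\ge\lambda\Big\}.
\]
A policy shifted in time is again a policy, and $\mathcal G_\lambda$ is
unchanged by such shifts. So Proposition \ref{lower} gives $N_0$ such that,
under every policy and for every $n$,
\[
\p(\mathcal G_\lambda|\cF_n)\ge1/2\qquad\text{on }\{f_\cU(Z_n)\ge N_0\}.
\]
As $\sigma(\cU)>1$, we can fix $m$ with $g_\cU(m)\ge N_0$.

Define $y_0=\one_S$ and $y_{k+1}=\sum_iy_k(i)x_{a_k,i}$. The vector $y_{k+1}$
is $\cF_k$-measurable, and $|y_k|\le dR^k$. On $\{Z_k\ge y_k\}$ we have
\[
\p(Z_{k+1}\ge y_{k+1}|\cF_k)\ge\beta^{dR^k}.
\]
Also $\bra{y_m}{\one_V}\ge M_{a_0\cdots a_{m-1}}(S,V)$ for every $V$, so
$f_\cU(y_m)\ge N_0$ whatever the actions are. It follows that
$\p(\mathcal G_\lambda|\cF_0)$ is bounded below on $\{\supp Z_0=S\}$ by a
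positive constant that does not depend on the policy. We take the minimum over
the finitely many sets $S$ and shift time. This gives $c_\lambda>0$ such that
\[
\p(\mathcal G_\lambda|\cF_n)\ge c_\lambda
\qquad\text{on }\{\kappa(\supp Z_n)>\lambda\},
\]
for every policy and every $n$.

The case $n=0$ proves the second assertion of (1). By L\'evy's zero--one law,
$\mathcal G_\lambda$ occurs almost surely on $\{\kappa_\infty>\lambda\}$.
Letting $\lambda$ range over the rationals greater than one proves (2).

\step{(ii) Almost sure eradication}
Let $z\neq0$ and $\kappa(\supp z)\le1$. By Theorem \ref{criterion}, $\supp z$
is eradicable. If $\cP$ is empty, Theorem \ref{dichotomy} provides a schedule.
Otherwise, call an action $a$ \emph{safe} at a state $z'$ if
$(\supp z')\cdot a$ is eradicable. After a safe action the support is
eradicable almost surely. After an unsafe action it equals $(\supp z')\cdot a$,
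and so is persistent, with probability at least $\beta^d$. From a persistent
support, every word leaves survivors with probability at least $p_0$, by
\eqref{laplace} and \eqref{gap}.

Choose $w$ with $\p^w_z(Z_{|w|}\neq0)\le\beta^dp_0/4$. By the strong Markov
property at the first unsafe action, the probability that $w$ ever prescribes
an unsafe action is at most $1/4$. Let a \emph{round} consist in following $w$
until it ends or until its next letter is unsafe, in which case that letter is
not played. A round ends in extinction with probability at least $1/2$, and it
always ends at an eradicable support. If there are survivors, we start a new
round with a word chosen for the current state. The population is still alive
after $k$ rounds with probability at most $2^{-k}$, so this policy has
$\p_z(\tau<\infty)=1$.
\end{proof}

\end{document}
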